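\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TRS}{{\rm TRS}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\begin{frontmatter}

\title{On the Deep Hole Conjecture for Twisted Reed-Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Xu and Zhu conjectured that all deep holes of the full-length twisted Reed-Solomon code $\TRS_k(\F_q,\theta)$ are standard for $2\le k\le q-4$, and proved this for $k$ larger than about $3q/4$. We prove the conjecture in the whole range $3\le k\le q-4$ for every even $q\ge16$ and every odd $q\ge1369$. We also show that it fails for $k=2$ and for $(q,k)=(8,3)$, so the result for even $q$ is best possible. For small $k$, we use the tangent envelope of the MDS code generated by the code and a deep hole. For large $k$, we restrict the deep hole to $k+3$ suitable positions and count split polynomials in a pencil of cubics.
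\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$ and let $C\subseteq\F_q^n$ be a linear code. The error distance of a word is its Hamming distance to the nearest codeword. The largest error distance is the covering radius of $C$, and a word that attains it is a deep hole. For codes of length $q$ we index the positions by $\F_q$. We identify a word with a function $f:\F_q\to\F_q$, and also with its generating polynomial, the polynomial of degree less than $q$ that represents $f$.

Cheng and Murray \cite{CM07} conjectured that the deep holes of the full-length Reed-Solomon code of dimension $k$ are the words of degree $k$. This was proved over prime fields by Zhuang, Cheng and Li \cite{ZCL16}, and for $k\ge\lfloor\frac{q-1}{2}\rfloor$ by Kaipa \cite{K17}, apart from an exception at $k=q-3$ for even $q$. Recently, Chen and Huang \cite{CH26} obtained the classification for $q>19683$, Fan \cite{Fan26} treated words of prescribed degree, and Fang \cite{F26} settled all remaining cases with $k\ge3$.

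Much less is known for the twisted Reed-Solomon (TRS) codes of Beelen, Puchinger and Rosenkilde \cite{BPR22}. We consider the following family.

\begin{definition}
For $2\le k<q$ and $\theta\in\F_q^*$, the code $\TRS_k(\F_q,\theta)$ is the $\F_q$-span of the words $1,X,\dots,X^{k-2},X^{k-1}+\theta X^k$.
\end{definition}

Fang, Xu and Zhu \cite{FXZ} showed that this code has covering radius $q-k$, and that every word of degree at most $k$ outside the code is a deep hole. These deep holes are called \emph{standard}. They studied the dimensions $k\ge q-3$, where other deep holes occur, and made the following conjecture for the remaining ones.

\begin{conjecture}[\cite{FXZ}]\label{conj}
If $2\le k\le q-4$, then every deep hole of $\TRS_k(\F_q,\theta)$ is standard.
\end{conjecture}

They proved it for $k\ge\frac{3q-4}{4}$ when $q$ is even, and for $k\ge\frac{3q+3\sqrt q-7}{4}$ when $q$ is odd. Gu, Wang and Zhang \cite{GWZ} obtained results of the same kind for TRS codes evaluated on $\F_q^*$. To our knowledge, Conjecture \ref{conj} has remained open for smaller $k$.

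\subsection{Our Results}

For even $q$ we obtain the whole range.

\begin{theorem}\label{even}
Suppose $q\ge16$ is even and $3\le k\le q-4$. Then every deep hole of $\TRS_k(\F_q,\theta)$ is standard.
\end{theorem}

For odd $q$ we obtain the whole range for all but finitely many fields.

\begin{theorem}\label{odd}
Suppose $q$ is odd and $3\le k\le q-4$. Every deep hole of $\TRS_k(\F_q,\theta)$ is standard in each of the following cases:
\begin{description}
\item[(i)] $q\ge1369$;
\item[(ii)] $q\ge125$, and either $k\le\frac{q-3}{6}$ or $k\ge3\sqrt{q\ln q}$.
\end{description}
\end{theorem}

We do not settle all dimensions for odd $q<1369$. On the other hand, the hypothesis $k\ge3$ in both theorems and the hypothesis $q\ge16$ in Theorem \ref{even} cannot be dropped.

\begin{theorem}\label{counter}
Conjecture \ref{conj} is false for $k=2$ and every $q\ge7$, and for $(q,k)=(8,3)$.
\end{theorem}

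For small $k$, we follow the idea of Fang \cite{F26} of expanding the tangent envelope of an arc to first order along a hyperplane. For Reed-Solomon codes, that hyperplane is dual to a point of the arc, so the envelope is known on it from the start. This fails for TRS codes, and the available sets of roots are also constrained to have a prescribed sum. For even $q$, we pass to the planar projections in which the point can be added to the arc; the special role of the corresponding subsets was noticed in \cite{FXZ}. For odd $q$, we first show that the envelope is divisible by the discriminant on the hyperplane, and then recover the deep hole from the tangents.

For large $k$, we use syndromes on $k+3$ positions. Local syndromes and counts of independent sets were used for Reed-Solomon codes in \cite{CH26,F26}, and the use of small subsets whose secants cover the plane goes back to Kov\'acs \cite{Ko92} and Storme \cite{St92}. Here the relevant curve is a cuspidal cubic instead of a conic. We choose the subset at random for odd $q$. For even $q$ we build it from a coset of a subgroup, as in the constructions of arcs on cubic curves \cite{Sz85}.

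Section \ref{sec2} collects the tools. Section \ref{sec3} gives the counterexamples, and Section \ref{sec4} proves Theorems \ref{even} and \ref{odd}. Section \ref{sec5} states what remains open. Two counting lemmas and one case over $\F_{16}$ are proved in the appendices.

\section{Preliminaries}\label{sec2}

We use the following notation.
\begin{itemize}
\item $\varepsilon=1$ if $q$ is even, and $\varepsilon=2$ if $q$ is odd.
\item $\Tr$ is the absolute trace, $\chi=(-1)^{\Tr}$ for even $q$, and $\eta$ is the quadratic character for odd $q$.
\item $f_j$ is the coefficient of $X^j$ in a polynomial $f$.
\item For $A\subseteq\F_q$, we put $P_A=\prod_{a\in A}(X-a)$. We write $e_i(A)$ and $h_i(A)$ for the elementary and complete symmetric functions of $A$, and $V(A)$ for its Vandermonde determinant in some order. The \emph{sum} of $A$ is $e_1(A)$.
\item $\cP_n(\sigma)$ is the affine space of monic polynomials of degree $n$ whose roots add up to $\sigma$. Its coordinates are the $n-1$ lowest coefficients.
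\item $\Delta$ is the polynomial in the coefficients of a monic polynomial that equals $V^\varepsilon$ of its roots. For odd $q$ it is the discriminant.
\item $dF(P)[I]$ is the derivative of $F$ at the point $P$ in the direction $I$.
\end{itemize}

\subsection{Divided Differences and a Vanishing Lemma}

For a word $f$ and $A\subseteq\F_q$, write $f=I_A+P_Ag_A$ with $\deg I_A<|A|$. The divided difference $f[A]=\sum_{a\in A}f(a)/P_A'(a)$ is the coefficient of $X^{|A|-1}$ in $I_A$. For $a\in A$ and $x\notin A$, we have the standard identities
\begin{equation}\label{dd}
\begin{gathered}
((X-a)f)[A]=f[A\setminus\{a\}],\qquad g_A(x)=f[A\cup\{x\}],\\
(g_A)_j=\sum_{i\ge0}f_{|A|+j+i}\,h_i(A).
\end{gathered}
\end{equation}
We often use that $\sum_{x\in\F_q}x^n$ equals $-1$ if $n$ is a positive multiple of $q-1$, and equals $0$ for all other $n\ge0$.

\begin{lemma}\label{vanish}
Let $n\ge2$, $Z\subseteq\F_q$ and $\sigma\in\F_q$, with $\sigma\ne0$ if $n=p=2$. Let $F$ be a polynomial of degree at most $d$ on $\cP_n(\sigma)$, where $q\ge2(d+n+|Z|)-2$. If $F(P_A)=0$ for every $n$-set $A\subseteq\F_q\setminus Z$ of sum $\sigma$, then $F=0$.
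\end{lemma}

\begin{proof}
Substitute $x_n=\sigma-x_1-\dots-x_{n-1}$ in
\[\prod_{i<j}(x_i-x_j)\cdot\prod_iP_Z(x_i)\cdot F\Big(\prod_i(X-x_i)\Big).\]
The result vanishes on $\F_q^{n-1}$ and has degree at most $2(d+n+|Z|)-3<q$ in each variable, so it is the zero polynomial. The first two factors are nonzero. Hence $F$ vanishes on $\cP_n(\sigma)$ over the algebraic closure.
\end{proof}

\subsection{Character Sums and Pencils of Cubics}

\begin{proposition}[\cite{LN97,MM91}]\label{weil}
\begin{description}
\item[(i)] Let $q$ be odd and let $Q\in\F_q[X]$ be squarefree. Then $|\sum_x\eta(Q(x))|$ is at most $1$ if $\deg Q\in\{1,2\}$, and at most $1+2\sqrt q$ if $\deg Q=4$.
\item[(ii)] Let $q$ be even and let $R\in\F_q(X)$ be nonconstant, with poles of odd orders $d_1,\dots,d_j$ on the projective line. Then the sum of $\chi(R(x))$ over the non-poles $x\in\F_q$ has absolute value at most $(\sum_i(d_i+1)-2)\sqrt q+\delta$. Here $\delta=0$ if $\infty$ is a pole, and $\delta=1$ otherwise.
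\end{description}
\end{proposition}

Fix $s\in\F_q$. We write a linear functional $w$ on $\langle1,X,X^3-sX^2\rangle$ as $(w_0,w_1,w_3)$, the list of its values on this basis. A \emph{$w$-triple} is a $3$-set $T\subseteq\F_q$ of sum $s$ with
\[w(P_T)=w_3+w_1e_2(T)-w_0e_3(T)=0.\]
For odd $q$, we call $w$ \emph{exceptional} if $w_0=0$ and $w_1(s^2w_1+3w_3)=0$. The next two lemmas are proved in \ref{appA}.

\begin{lemma}\label{cubicodd}
Let $q$ be odd. Suppose $w$ is not exceptional and is not a multiple of the evaluation at a point of $\F_q$. Then there are at least $(q-11-2\sqrt q)/6$ pairwise disjoint $w$-triples.
\end{lemma}

\begin{lemma}\label{cubiceven}
Let $q\ge16$ be even, let $s=0$, and suppose at least two coordinates of $w$ are nonzero.
\begin{description}
\item[(i)] There is a $w$-triple.
\item[(ii)] If $q\ge32$ or $w_3=0$, then no additive subgroup of index $2$ in $\F_q$ contains all $w$-triples.
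\end{description}
\end{lemma}

\subsection{Tangent Envelopes}

Let $\cC$ be an $[n,K]$ MDS code with $K\ge3$ and $t=q+K-1-n\ge1$. The columns of a generator matrix form an arc in ${\rm PG}(K-1,q)$. For a set $A$ of $K-2$ positions, the codewords that vanish on $A$ form a two-dimensional space $\cC_A$. Up to scalars, exactly $t$ nonzero words of $\cC_A$ have no further zero. We call them the \emph{tangents} at $A$. The following result is due to Segre and to Blokhuis, Bruen and Thas \cite{BBT}; we use the form given by Ball and Lavrauw.

\begin{proposition}[{\cite[Theorem 7]{BL20}}]\label{envelope}
If $n\ge\varepsilon t+K-1$, there is a form $\Phi$ of degree $\varepsilon t$ on $\cC$ with the following property. On each $\cC_A$, it is a nonzero constant times the $\varepsilon$-th power of the product of $t$ linear forms, one vanishing at each tangent.
\end{proposition}

Fix a generator matrix. For a set $T$ of $K-1$ positions, let $\ell_T(x)$ be the determinant of the columns indexed by $T$ and $x$. Thus $\ell_T$ is a codeword with zero set $T$, defined up to sign. Part (i) of the next lemma is a version of Segre's lemma of tangents.

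\begin{lemma}\label{jet}
\begin{description}
\item[(i)] The value $\Phi(\ell_T)\prod_{x\notin T}\ell_T(x)^\varepsilon$ is nonzero and independent of $T$.
\item[(ii)] If $\ell\in\cC$ has zero set $T$ and $m\in\cC$, then
\[d\Phi(\ell)[m]=-\varepsilon\,\Phi(\ell)\sum_{x\notin T}\frac{m(x)}{\ell(x)}.\]
\end{description}
\end{lemma}

\begin{proof}
Put $\Theta_T(\ell)=\Phi(\ell)\prod_{x\notin T}\ell(x)^\varepsilon$, a form of degree $\varepsilon q$. Fix $A$, and choose a basis $m_1,m_2$ of $\cC_A$ with $\ell_{A\cup\{x\}}=\pm(m_1(x)m_2-m_2(x)m_1)$ for all $x\notin A$. In the coordinates $X,Y$ of this basis,
\[\Phi(\ell)\prod_{x\notin A}\ell(x)^\varepsilon=\gamma_A(X^qY-XY^q)^\varepsilon,\qquad\gamma_A\ne0,\]
since both sides have the same linear factors. Let $T=A\cup\{x\}$, and take $m_0\in\cC_A$ with $m_0(x)=1$. The change to the basis $\ell_T,m_0$ has determinant $\pm1$, so it preserves $X^qY-XY^q$ up to sign. Therefore
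\[\Theta_T(X\ell_T+Ym_0)=\gamma_A(X^q-XY^{q-1})^\varepsilon.\]
In particular $\Theta_T(\ell_T)=\gamma_A$ whenever $A\subset T$, which gives (i). Moreover, $d\Theta_T(\ell_T)$ vanishes on $\cC_A$. The spaces $\cC_A$ with $A\subset T$ span $\cC$, so $d\Theta_T(\ell_T)=0$. By homogeneity this gives (ii).
\end{proof}

\begin{proposition}\label{arcs}
Let $q$ be odd.
\begin{description}
\item[(i)] {\rm(Segre, see \cite{H98})} Every arc of $q$ points in ${\rm PG}(2,q)$, $q\ge5$, lies on a nondegenerate conic.
\item[(ii)] {\rm(Thas \cite{T68})} Every arc of more than $q-\frac{\sqrt q}{4}+\frac{11}{4}$ points in ${\rm PG}(3,q)$ lies on a twisted cubic.
\end{description}
\end{proposition}

\section{Nonstandard Deep Holes of $\TRS_k(\F_q,\theta)$}\label{sec3}

From now on we put $c=-\theta^{-1}$, so that the code is
\[\cT=\langle1,X,\dots,X^{k-2},X^k-cX^{k-1}\rangle.\]
It contains $\cP_k(c)$. Since the covering radius is $q-k$, a word $f$ is a deep hole if and only if no codeword agrees with it in $k+1$ positions. Equivalently, $\cC=\cT+\F_qf$ is a $[q,k+1]$ MDS code \cite{FXZ}. A deep hole is standard exactly when $\deg f\le k$.

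\begin{proof}[Proof of Theorem \ref{counter}]
Let $k=2$, and choose $a$ with $a\ne c-a$. Every codeword takes the same value at $a$ and $c-a$, so exchanging these two positions is an automorphism of the code. The image of the standard deep hole $X$ is a deep hole that differs from $X$ in exactly two positions. Its degree is therefore at least $q-2>2$.

Let $(q,k)=(8,3)$ and $f=(X+c)^5$. After a translation, $\cT=\langle1,X,X^3\rangle$ and $f=X^5$. Suppose $X^5+aX^3+bX+e$ has four distinct roots in $\F_8$. Then all five roots lie in $\F_8$, and their first and third power sums vanish. The nonzero roots of odd multiplicity form the support of a word of weight between $2$ and $5$ in the double-error-correcting binary BCH code of length $7$. That code is the repetition code, a contradiction. So $f$ is a deep hole of degree $5$.
\end{proof}

For odd $q$, the above exchanges account for all deep holes in dimension two.

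\begin{proposition}
Let $q\ge7$ be odd. The deep holes of $\TRS_2(\F_q,\theta)$ are the images of the standard ones under the permutations of $\F_q$ that preserve every set $\{x,c-x\}$.
\end{proposition}

\begin{proof}
These permutations are automorphisms of the code. Conversely, translate so that $\cT=\langle1,X^2\rangle$, and let $f$ be a deep hole. The points $(x^2,f(x))$ lie on a conic by Proposition \ref{arcs} (i), and some vertical lines contain two of them. After subtracting a codeword, we therefore have $f(x)^2=Q(x^2)$, where $Q$ is squarefree of degree $1$ or $2$. Moreover, $f(-x)=-f(x)\ne0$ for $x\ne0$. If $Q(0)\ne0$, then $\sum_x\eta(Q(x^2))=q>1+2\sqrt q$, contrary to Proposition \ref{weil}. Hence $Q(x^2)=x^2(\gamma+\delta x^2)$ with $\gamma\ne0$, and the same proposition forces $\delta=0$. Thus $f(x)=\pm\sqrt\gamma\,x$, with the same sign at $x$ and $-x$.
\end{proof}

\section{The Completeness of the Standard Deep Holes}\label{sec4}

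Throughout this section, $f$ is a deep hole and $\cC=\cT+\F_qf$. We must show that $\deg f\le k$. A substitution $X\mapsto\lambda X$ preserves degrees and multiplies $c$ by an arbitrary nonzero constant. So, for given $q$ and $k$, \emph{it suffices to treat one nonzero value of $c$, which we may choose}. Lemmas \ref{syn}, \ref{boundary} and \ref{ortho} below only use that $\cC$ is MDS, and they also hold for $c=0$.

\subsection{Local Syndromes and the Envelope of a Deep Hole}

For a $(k+1)$-set $S$, put
\[D_f(S)=\big((X-e_1(S)+c)f\big)[S].\]
If $\deg F\le k$, then $D_F(S)=F_{k-1}+cF_k$. So this functional spans the annihilator of the restriction of $\cT$ to $S$, and $D_f(S)\ne0$ for every $S$.

\begin{lemma}\label{syn}
Let $|A|=k+3$ and $s=e_1(A)-c$. Define the local syndrome $w_A(Q)=(Qf)[A]$ for $Q\in\langle1,X,X^3-sX^2\rangle$. If $Q\in\cP_3(s)$ has two distinct roots in $A$, then $w_A(Q)\ne0$.
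\end{lemma}

\begin{proof}
Let $S$ be $A$ without these two roots. The third root is $e_1(S)-c$, so $w_A(Q)=D_f(S)$ by \eqref{dd}.
\end{proof}

Suppose now that $q\ge(\varepsilon+1)k$. Proposition \ref{envelope} applies to $\cC$ with $t=k$. For $P\in\cP_k(c)$, write
\[\Phi(P+zf)=\Phi_0(P)+z\Phi_1(P)+\cdots,\qquad\deg\Phi_i\le\varepsilon k-i.\]

\begin{lemma}\label{boundary}
We can scale $\Phi$ so that, for every $k$-set $T$ of sum $c$,
\[\Phi_0(P_T)f[T]^\varepsilon=\Delta(P_T)\qquad\text{and}\qquad d(\Phi_0/\Delta)(P_T)=0.\]
\end{lemma}

\begin{proof}
Use the generator matrix with rows $1,\dots,X^{k-2},X^k-cX^{k-1},f$. Replacing the $k$-th row by $P_T$ shows that $\ell_T=\pm V(T)f[T]P_T$. Since $\prod_{x\ne a}(x-a)=-1$, we also have $\prod_{x\notin T}P_T(x)=\pm V(T)^{-2}$. The expression in Lemma \ref{jet} (i) is homogeneous of degree $\varepsilon q$, so it equals $(V(T)f[T])^\varepsilon\Phi_0(P_T)V(T)^{-2\varepsilon}$. This gives the first identity.

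Let $\deg I\le k-2$. Partial fractions and $\sum_{x\ne a}(x-a)^{-1}=0$ give
\[-\sum_{x\notin T}\frac{I(x)}{P_T(x)}=\sum_{a\in T}\frac{-I(a)}{P_T'(a)}\sum_{b\in T\setminus\{a\}}\frac1{a-b}.\]
When $P_T$ moves in the direction $I$, its root $a$ moves with velocity $-I(a)/P_T'(a)$. So the right side is the logarithmic derivative of $V$, and Lemma \ref{jet} (ii) gives the second identity.
\end{proof}

\subsection{Deep Holes for Even $q$}

In this subsection $q\ge16$ is even. For $k\le\frac q2-2$, our main tool is a family of linear conditions on $f$.

\begin{lemma}\label{ortho}
Let $3\le k\le\frac q2-2$, and let $A$ be a $(k-2)$-set of sum $c$. If $P_A$ divides $N\in\F_q[X]$ and $\deg N\le\frac q2-2$, then
\begin{equation}\label{E}
\sum_{x\in\F_q}g_A(x)N(x)^4=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $g=g_A$. Since $A$ has sum $c$, the words $P_A(\alpha+\beta X^2+\gamma g)$ belong to $\cC$. Hence a nonzero combination $\alpha+\beta x^2+\gamma g(x)$ has at most two zeros outside $A$, and at most one if $\gamma=0$. Restrict these combinations to $\F_q\setminus A$, and add a position $O$ with entry $\gamma$. This gives a $[q-k+3,3]$ MDS code with $t=k-1$. Let $\Psi(\alpha,\beta,\gamma)$ be its envelope.

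The tangents at $O$ are given by $\beta=0$ and by $\alpha=\beta a^2$ for $a\in A$. So we may assume that $\Psi(x^2,1,0)=P_A(x)^2$. The polynomial $\Psi_1(u)=\partial_\gamma\Psi(u,1,0)$ has degree at most $k-2$. For $x\notin A$, Lemma \ref{jet} (ii) with $T=\{O,x\}$ gives
\[\Psi_1(x^2)=P_A(x)^2\sum_{z\notin A\cup\{x\}}\frac{g(z)}{x^2+z^2}.\]
Multiply by $x^2N(x)^4/P_A(x)^2$ and sum over $x\notin A$. On the left we are summing a polynomial in $x^2$ of degree at most $2\deg N+1\le q-3$ that vanishes on $A$. So the sum is zero. On the right, write $x^2N(x)^4=L(x^2)$. Since $\deg L\le q-3$, we have $\sum_{u\ne v}L(u)/(u+v)=L'(v)$ for all $v\in\F_q$. Finally, $L'(z^2)=N(z)^4$, and \eqref{E} follows.
\end{proof}

If $\deg g_A\le8$, then \eqref{E} reads
\begin{equation}\label{E8}
g_3N_{q/4-1}^4+g_7N_{q/4-2}^4+g_6N_{q/2-2}^4=0,\qquad g=g_A.
\end{equation}

\begin{proposition}\label{k3}
If $k=3$, then $\deg f\le3$.
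\end{proposition}

\begin{proof}
Translate so that $c=0$, and subtract a constant so that $f(0)=0$. Write the elements of $\cP_3(0)$ as $X^3+e_2X+e_3$, so that $\Delta=e_3$. The words $X(X+a)^2$ with $a\ne0$ are tangents. Hence $\Phi_0=e_3\Lambda$ with $\deg\Lambda\le2$. By Lemmas \ref{boundary} and \ref{vanish}, the partial derivatives of $\Lambda$ vanish. So $\Lambda=\lambda^2$ with $\lambda=w_3+w_1e_2+w_0e_3$, and $\lambda(P_T)^2f[T]=1$ for every $3$-set $T$ of sum $0$. By Lemma \ref{cubiceven} (i), only one $w_i$ is nonzero. Thus $f[T]$ is a constant multiple of $1$, $e_2^{-2}$ or $e_3^{-2}$.

Every such $T$ lies in $\F_q^*$, and $f[T]=e_3^{-1}\sum_{x\in T}xf(x)$. Expand $f$ on $\F_q^*$ in the characters $x\mapsto x^n$, and replace $T$ by $aT$ for $a\in\F_q^*$. Comparing the characters of $a$ shows that, in the second and third cases respectively, $f[T]$ is a constant multiple of
\[X^{-2}[T]=\frac{e_2}{e_3^2}\qquad\text{or}\qquad X^{-4}[T]=\frac{e_2^3+e_3^2}{e_3^4}.\]
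In both cases $e_2^3/e_3^2$ is independent of $T$. But on the sets $\{1,x,x+1\}$ this ratio takes each value for at most six of the $q-2$ choices of $x$. So $f[T]$ is a constant $\gamma$.

It follows that $x\mapsto x(f(x)+\gamma x^2)$ is additive. Thus, on $\F_q^*$,
\[g_{\{0\}}(x)=\frac{f(x)}{x}=\gamma x+\sum_{2^i<q}b_ix^{2^i-2}.\]
Apply \eqref{E} with $A=\{0\}$. The choice $N=X^{q/4}$ gives $b_0=0$, and the choice $N=X^{q/2-2^{i-2}}$ gives $b_i=0$ for $i\ge3$. Hence $\deg f\le3$.
\end{proof}

The next two lemmas reduce the range $4\le k\le\frac q2-2$ to one family of words.

\begin{lemma}\label{quarter}
If $4\le k\le\frac q4+1$, then $\deg f\le k+2$ and $f_{k+1}=cf_{k+2}$.
\end{lemma}

\begin{proof}
Let $0\le j\le J=\frac q4+1-k$, and take $N=P_AX^j$ in \eqref{E}. The polynomial $I_AP_A^3X^{4j}$ has degree less than $q-1$, so we get $\sum_xf(x)P_A(x)^3x^{4j}=0$. By Lemma \ref{vanish}, this is an identity in $P\in\cP_{k-2}(c)$. Write $P=v+\sum_{i\le k-4}a_iX^i$ with $v=X^{k-2}+cX^{k-3}$, and compare the monomials in the $a_i$ in $P^3=P^2\cdot P$. We find that $f$ is orthogonal to
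\[p_1^2p_2X^{4j},\qquad p_1,p_2\in\{1,X,\dots,X^{k-4},v\},\quad0\le j\le J.\]
These polynomials span a space that contains $X^n$ for all $n\le3(k-4)+4J=q-k-8$. This is clear for $k\ge5$. For $k=4$ it follows from
\[c^2X^2=v^2+X^4,\qquad cX=v+X^2,\qquad c^3X^3=v^3+vX^4+c^2X^4.\]
Hence $\deg f\le k+6$, and \eqref{E8} holds.

For $N=P_AX^j$, the left side of \eqref{E8} has degree at most $6$ in the coefficients of $P_A$. By Lemma \ref{vanish}, it vanishes on $\cP_{k-2}(c)$. Replace $P_A$ by $X^{k-4}(X^2+cX+u)$, for which $h_1=c$ and $h_2=c^2+u$. Choosing $\deg N=\frac q2-2$, $\frac q4-1$ and $\frac q4$ gives
\[g_6=0,\qquad g_3+c^4g_7=0,\qquad c^4g_3+u^4g_7=0\]
for all $u$. Since $g_7=f_{k+5}+cf_{k+6}$ does not depend on $u$, we get $g_7=g_6=g_3=0$. Now $g_6=f_{k+4}+cf_{k+5}+(c^2+u)f_{k+6}$, so $f_{k+6}=f_{k+5}=f_{k+4}=0$. Then $g_3=f_{k+1}+cf_{k+2}+(c^2+u)f_{k+3}$, and the lemma follows.
\end{proof}

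\begin{lemma}\label{half}
If $\frac q4+2\le k\le\frac q2-2$, then $\deg f\le k+2$ and $f_{k+1}=cf_{k+2}$.
\end{lemma}

\begin{proof}
Let $H$ be an additive subgroup of index $2$, and put $H'=\F_q\setminus H$. Choose a $(k-2)$-set $A_0\subset H$ of nonzero sum, and take $c=e_1(A_0)$. Let $A\subset H$ be any $(k-2)$-set of sum $c$.

\emph{Step 1: $A+A$ misses at most one element of $H$.} We have $|A|\ge|H|/2$, so a missing element $d$ satisfies $A+d=H\setminus A$. If there were two, then $A$ would have size $q/4$ and be invariant under a nonzero translation. It would be a union of $q/8$ pairs with equal sums, and $q/8$ is even. This contradicts $c\ne0$.

\emph{Step 2: for all but at most one $y\in H'$, some multiple $M$ of $P_A(X+y)$ has $\deg M\le\frac q2-3$ and $M_{q/4-1}\ne0$.} Put $Z=H\setminus A$, so $|Z|=\frac q2-k+2\ge4$. If two values of $y$ fail, then $(P_AG)_{q/4-1}=0$ whenever $\deg G\le|Z|-3$. The polynomial $P_H$ is additive. So for $z\in H$, the coefficient of $X^{q/4-1}$ in $P_H/(X+z)$ is $z^{q/4}+b$, where $b=(P_H)_{q/4}$. Expanding $G/P_Z$ in partial fractions, we get
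\[0=(P_HG/P_Z)_{q/4-1}=\big(G\cdot(X^{q/4}+b)\big)[Z]\]
for all these $G$. Hence $z^{q/4}=\alpha z+\beta$ on $Z$ for some $\alpha,\beta$, that is, $\alpha^4z^4+z+\beta^4=0$. This forces $|Z|=4$ and $e_1(Z)=0$. But $e_1(Z)=c$, a contradiction.

\emph{Step 3: $f$ agrees on $A\cup H'$ with a polynomial $F_A$ of degree at most $k+2$.} Take $y$ and $M$ as in Step 2. Let $a=y+x_1+x_2$ with distinct $x_1,x_2\in A$. Put $B=A\cup\{a,y\}$ and $A'=B\setminus\{x_1,x_2\}$. Then $A'$ has sum $c$. For $x\notin B$, \eqref{dd} gives
\[g_A(x)+g_{A'}(x)=(ay+x_1x_2)g_B(x),\qquad ay\ne x_1x_2.\]
Apply \eqref{E} to $A$ and $A'$ with $N=M(X+a)$. We obtain $\sum_xg_B(x)N(x)^4=0$. With $g=g_{A\cup\{y\}}$, this says $\sum_x(g(x)+g(a))(x+a)^3M(x)^4=0$, or
\[M_{q/4-1}^4\,g(a)=\sum_xg(x)(x+a)^3M(x)^4.\]
The right side is a polynomial of degree at most $3$ in $a$. So $f$ agrees with a polynomial of degree at most $k+2$ on $A\cup(y+A+A)$. By Step 1, this set misses at most one point of $A\cup H'$, and different $y$ miss different points. The polynomials obtained from two values of $y$ agree in at least $k-4+\frac q2>k+2$ points, so they are equal. This proves Step 3.

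Let $z\in H\setminus A_0$. By Step 1 there are $z'\in H\setminus(A_0\cup\{z\})$ and distinct $x_1,x_2\in A_0$ with $z+z'=x_1+x_2$. Replacing $x_1,x_2$ by $z,z'$ gives a set $A$ of sum $c$ that contains $z$ and meets $A_0$. The polynomials $F_A$ and $F_{A_0}$ agree in more than $\frac q2\ge k+2$ points, so $f(z)=F_{A_0}(z)$. Hence $\deg f\le k+2$. Finally, \eqref{E8} with $N=M$ gives $g_3=f_{k+1}+cf_{k+2}=0$.
\end{proof}

\begin{proposition}\label{evensmall}
If $4\le k\le\frac q2-2$, then $\deg f\le k$.
\end{proposition}

\begin{proof}
Otherwise, by Lemmas \ref{quarter} and \ref{half}, we may assume that $f=X^{k+2}+cX^{k+1}+\cdots$. For a $(k-2)$-set $A$ of sum $c$, \eqref{dd} gives
\[g_A=X^4+g_2X^2+g_1X+g_0,\qquad g_1=e_3(A)+ce_2(A)+cf_k+f_{k-1}.\]
Fix a $(k-4)$-set $A_1$ with $d=c+e_1(A_1)\ne0$, and take $A=A_1\cup\{x,x+d\}$. Then $g_1$ equals $dx(x+d)$ plus a constant. At least two pairs $\{x,x+d\}$ avoid $A_1$, so we can choose $A$ with $g_1\ne0$.

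By Lemma \ref{cubiceven} (i) with $w=(1,0,g_1)$, there is a subgroup $W$ of order $4$ with $P_W=X^4+\beta X^2+g_1X$ for some $\beta$. Since $|A|<q/2$, some coset of $W$ has three points outside $A$. The function $g_A+(g_2+\beta)X^2$ takes a constant value $\alpha$ on this coset. So the nonzero word $P_A(g_A+(g_2+\beta)X^2+\alpha)$ of $\cC$ has at least $k+1$ zeros, a contradiction.
\end{proof}

For the larger dimensions we use local syndromes.

\begin{proposition}\label{evenlarge}
If $\frac q2-1\le k\le q-4$, then $\deg f\le k$.
\end{proposition}

\begin{proof}
Let $H=\ker\Tr$. Since $2\le q-k-2<|H|$, we can choose $B\subset H$ of size $q-k-2$ and nonzero sum. Put $U=\F_q\setminus B$ and take $c=e_1(U)=e_1(B)$. For $y\in B$, the set $U\cup\{y\}$ has $s=y$ in Lemma \ref{syn}. Define a functional on $\langle1,X,X^3\rangle$ by $w^y(Q)=w_{U\cup\{y\}}(Q(X+y))$. By \eqref{dd},
\begin{equation}\label{wy}
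w^y=\big(f[U\cup\{y\}],\ f[U],\ (X^2f)[U]+y^2f[U]\big).
\end{equation}
A $3$-set of sum $0$ that is not contained in $H$ has two points outside $H$. Their translates by $y$ lie in $U$. So Lemma \ref{syn} shows that
\begin{equation}\label{inH}
\text{every $w^y$-triple is contained in $H$.}
\end{equation}
Also, for $x\in U$,
\begin{equation}\label{tang}
(X^2f)[U]+x^2f[U]=D_f(U\setminus\{x\})\ne0,
\end{equation}
so the last two coordinates of $w^y$ are not both zero.

Let $q\ge32$. By Lemma \ref{cubiceven} (ii), $w^y$ has only one nonzero coordinate, and it is not the first. Thus $f[U\cup\{y\}]=0$ for all $y\in B$. If $f[U]\ne0$, then the last coordinate in \eqref{wy} vanishes for all $y\in B$, which is impossible since $|B|\ge2$. So $f[U]=0$ as well. Hence $f=I_U$ has degree at most $k$. The case $q=16$ is completed in \ref{appB}.
\end{proof}

Propositions \ref{k3}, \ref{evensmall} and \ref{evenlarge} prove Theorem \ref{even}.

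\subsection{Deep Holes for Odd $q$}

In this subsection $q\ge125$ is odd.

\begin{proposition}\label{k3odd}
If $k=3$, then $\deg f\le3$.
\end{proposition}

\begin{proof}
By Proposition \ref{arcs} (ii), the points $(1:x:x^3-cx^2:f(x))$ lie on a twisted cubic $\Gamma$. Projection onto the first three coordinates maps $\Gamma$ to an irreducible curve of degree at most $3$. This curve shares $q>9$ points with the cuspidal cubic $(1:X:X^3-cX^2)$, so the two are equal by B\'ezout's theorem. The projection is therefore the normalization of the cuspidal cubic, and it is injective. Hence $\Gamma$ has a parametrization $(1:X:X^3-cX^2:F(X))$ with $\deg F\le3$, and $f=F$.
\end{proof}

For $k\ge4$ we first determine the envelope on $\cT$. We need two formulas. The first is the product rule $\Delta(QR)=\Delta(Q)\Delta(R){\rm Res}(Q,R)^2$. The second is its consequence
\begin{equation}\label{ddisc}
d\Delta\big((X-a)^2R\big)[I]=-4I(a)R(a)^3\Delta(R),\qquad\deg I\le k-2,
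\end{equation}
for $R$ monic of degree $k-2$. Indeed, when $R(a)\ne0$, the factor $(X-a)^2$ moves in a direction whose value at $a$ is $I(a)/R(a)$.

\begin{lemma}\label{disc}
If $4\le k\le\frac{q-3}{6}$, then $\Phi_0=\Lambda\Delta$ for a nonzero constant $\Lambda$. In particular, $f[T]^2=\Lambda^{-1}$ for every $k$-set $T$ of sum $c$.
\end{lemma}

\begin{proof}
Fix $a\in\F_q$. If $R\in\cP_{k-2}(c-2a)$ has $k-2$ distinct roots in $\F_q\setminus\{a\}$, then $(X-a)^2R$ is a tangent, so $\Phi_0((X-a)^2R)=0$. By Lemma \ref{vanish} with $d=2k$ and $Z=\{a\}$, this holds for all $R\in\cP_{k-2}(c-2a)$. With the lower coefficients of $R$ fixed, $\Phi_0((X-a)^2R)$ has degree at most $6k<q$ in $a$. So $\Phi_0$ vanishes on the hypersurface $\Delta=0$ of $\cP_k(c)$ over the algebraic closure.

This hypersurface is the image of an affine space, and $d\Delta$ is not identically zero on it by \eqref{ddisc}. Hence $\Delta$ is irreducible on $\cP_k(c)$. Varying the constant term of a quadratic factor shows that $\deg\Delta\ge2k-3$. Thus $\Phi_0=\Lambda\Delta$ with $\deg\Lambda\le3$. By Lemmas \ref{boundary} and \ref{vanish}, $\Lambda$ is nonzero and all its partial derivatives vanish. So $\Lambda$ is constant if $p>3$.

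If $p=3$, then $\Lambda=\lambda^3$ with $\deg\lambda\le1$, and $\lambda(P_T)$ is a nonzero square for all $T$ by Lemma \ref{boundary}. For a $(k-2)$-set $A$, put $z=(c-e_1(A))/2$ and write
\[\lambda\big(P_A\cdot((X-z)^2-y^2)\big)=\beta(A)-\alpha(A)y^2.\]
This is a square for all but at most $2k-3$ values of $y$. If $\alpha(A)\beta(A)\ne0$, it is a nonsquare for at least $\frac{q-3}{2}$ values by Proposition \ref{weil}. So $\alpha(A)\beta(A)=0$ for all $A$. The product $V\alpha\beta$ has degree at most $k+1$ in each element of $A$, so $\alpha\beta$ is the zero polynomial. Now $\beta\ne0$, because $\Delta$ does not divide $\lambda$. Hence $\alpha=0$. Since $\alpha(A)$ is the linear part of $\lambda$ evaluated at $P_A$, and the $P_A$ span all directions, $\lambda$ is constant.
\end{proof}

\begin{proposition}\label{oddsmall}
If $4\le k\le\frac{q-3}{6}$, then $\deg f\le k$.
\end{proposition}

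\begin{proof}
\emph{Step 1: $\deg f\le k+13$.} Let $P=(X-a)^2R$ be a tangent as in the previous proof, and let $A$ be its set of $k-1$ roots. The words $P$ and $f-I_A$ span $\cC_A$, and $\Phi$ has a double zero at $P$ on this space. So $\Phi_1(P)=d\Phi_0(P)[I_A]$. By Lemma \ref{disc} and \eqref{ddisc},
\begin{equation}\label{gauss}
\Phi_1\big((X-a)^2R\big)=-4\Lambda f(a)R(a)^3\Delta(R).
\end{equation}
For each $a\in\F_q$, Lemma \ref{vanish} extends \eqref{gauss} to all $R\in\cP_{k-2}(c-2a)$.

Take a $(k-4)$-set $B$ and put $R=P_B(X^2-\sigma X+Y)$, where $\sigma=c-2a-e_1(B)$ and $Y$ is a variable. We compare the coefficients of $Y^{2k-4}$ in \eqref{gauss}. On the right, the product rule gives $16\Lambda\Delta(P_B)f(a)P_B(a)^3$. On the left, $(X-a)^2R=P_0+YP_1$, where $P_0$ and $P_1$ have degrees at most $3$ and $2$ in $a$. Since $\deg\Phi_1\le2k-1$, the coefficient has degree at most $2(2k-4)+9=4k+1$ in $a$. Thus $fP_B^3$ agrees on $\F_q$ with a polynomial $J_B$ of degree at most $4k+1$.

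This proves Step 1 for $k=4$. For $k\ge5$, let $B'$ be obtained from $B$ by replacing $b$ with $b'\notin B$. Then $J_B(X-b')^3=J_{B'}(X-b)^3$ on $\F_q$, and hence as polynomials, since $4k+4<q$. So $P_B^3$ divides $J_B$, and the quotient does not depend on $B$. This quotient equals $f$ and has degree at most $k+13$.

\emph{Step 2.} Suppose $f$ is monic of degree $n$ with $k<n\le k+13$. For a $(k-2)$-set $A$, put $z=(c-e_1(A))/2$ and $g=g_A$. Then $g$ has degree $m=n-k+2$, and $3\le m\le15$. For at least $q-2k+3>28$ values of $y$, the set $T=A\cup\{z+y,z-y\}$ has $k$ elements, and
\[f[T]=\frac{g(z+y)-g(z-y)}{2y}.\]
The right side is a polynomial in $y$ of degree at most $14$, so it is constant by Lemma \ref{disc}. Hence $g(z+y)$ has no term $y^j$ with $j\ge3$ odd. In particular, $m$ is even.

The coefficient of $y^{m-1}$ is $f_{n-1}+e_1(A)+m(c-e_1(A))/2$, and it vanishes for all $A$. So $m\equiv2\pmod p$ and $f_{n-1}=-c$. Thus $m\ge6$, and the coefficient of $y^{m-3}$ also vanishes. Let $A=A_1\cup\{x,d-x\}$ with $A_1$ and $d$ fixed, and put $u=x(d-x)$. Up to constants, $h_2(A)=-u$ and $h_3(A)=-(e_1(A)+d)u$. By \eqref{dd}, and since $m-2=0$ in $\F_q$, the coefficient of $y^{m-3}$ is
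\[h_3(A)-ch_2(A)+\text{const}=(c-e_1(A_1)-2d)u+\text{const}.\]
Choose $d$ with $2d\ne c-e_1(A_1)$. At least two values of $u$ occur, which is a contradiction.
\end{proof}

It remains to treat large $k$.

\begin{proposition}\label{oddlarge}
Let $k\le q-4$, and put
\[\rho=\frac{k+1}{q-2},\qquad\beta=(1-\rho)^2(1+2\rho),\qquad\tau=\frac{q-23-2\sqrt q}{6}.\]
If $6q^2\beta^\tau<1$, then $\deg f\le k$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the set of pairs $(s,w)$, where $s\in\F_q$ and $w$ is a non-exceptional functional on $\langle1,X,X^3-sX^2\rangle$, taken up to scalars, such that $s\in\{0,1\}$ or $w(X-s)=0$. The functional $(0,0,1)$ is exceptional, so
\[|\mathcal E|\le2(q^2+q)+(q-2)q=3q^2.\]
Say that a set \emph{blocks} $(s,w)$ if it contains two distinct roots of some $Q\in\cP_3(s)$ with $w(Q)=0$.

Form $U_0$ by selecting each element of $\F_q\setminus\{0,1\}$ independently with probability $\rho$, and fix $(s,w)\in\mathcal E$. If $w$ is not a multiple of an evaluation, Lemma \ref{cubicodd} gives at least $\tau$ disjoint $w$-triples that avoid $\{0,1\}$. Each of them contains at most one point of $U_0$ with probability $\beta$. If $w$ is the evaluation at $b$, we use instead the pairs of sum $s-b$. At least $\frac{q-5}{2}\ge3\tau$ of them avoid $\{0,1\}$, and $(1-\rho^2)^3\le\beta$. In both cases, $U_0$ fails to block $(s,w)$ with probability at most $\beta^\tau$. So $U_0$ blocks all of $\mathcal E$ with probability greater than $\frac12$.

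A binomial distribution with an integer mean has that mean as its median \cite{KB80}, so $|U_0|\le k+1$ with probability at least $\frac12$. Hence some $U_0$ has both properties. Extend it to a $(k+2)$-set $U\subseteq\F_q\setminus\{0,1\}$ of nonzero sum. If $k<q-4$, there are at least two choices for the last element. If $k=q-4$, the sum is $-1$. Take $c=e_1(U)$.

For $y\notin U$, the syndrome $w=w_{U\cup\{y\}}$ has $s=y$, and \eqref{dd} gives
\[w_0=f[U\cup\{y\}],\qquad w(X-y)=f[U],\qquad w_3=(X^2f)[U].\]
By Lemma \ref{syn}, $(y,w)\notin\mathcal E$. For $y=0$ and $y=1$ this means that $w$ is exceptional. Then $w_0=0$, $w_1=f[U]$ and
\[f[U]\big(y^2f[U]+3(X^2f)[U]\big)=0.\]
Subtracting these two equations gives $f[U]=0$. Now $w(X-y)=0$ for every $y\notin U$, so $w$ is always exceptional, and $f[U\cup\{y\}]=0$. Hence $f=I_U$ has degree at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
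Propositions \ref{k3odd} and \ref{oddsmall} cover $3\le k\le\frac{q-3}{6}$.

(i) If $k>\frac{q-3}{6}$, then $\rho>\frac16$ and $\beta<\frac{25}{27}$. For $q=1369$ we have $\tau=212$ and
\[\tau\ln\tfrac{27}{25}>16.31>16.24>\ln(6q^2).\]
The difference between the two ends increases with $q$ for $q\ge1369$. So Proposition \ref{oddlarge} applies.

(ii) The derivative of $-\ln\beta$ with respect to $\rho$ is $\frac{6\rho}{(1-\rho)(1+2\rho)}\ge\frac{16}{3}\rho$, so $-\ln\beta\ge\frac83\rho^2$. If $k\ge3\sqrt{q\ln q}$ and $q\ge125$, then
\[-\tau\ln\beta\ge4\Big(1-\frac{2}{\sqrt q}-\frac{23}{q}\Big)\ln q>\frac52\ln q>\ln(6q^2).\]
Proposition \ref{oddlarge} applies again.
\end{proof}

\section{Conclusion}\label{sec5}

We have shown that Conjecture \ref{conj} fails in dimension two, and that for $k\ge3$ it holds over every field of even order $q\ge16$ and every field of odd order $q\ge1369$. Together with the results of \cite{FXZ} for $k\ge q-3$, this classifies the deep holes of $\TRS_k(\F_q,\theta)$ over these fields for all $k\ge3$.

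For odd $q$, finitely many pairs $(q,k)$ remain open. They have either $q\le121$, or $125\le q<1369$ and $\frac{q-3}{6}<k<3\sqrt{q\ln q}$. The bound $q/6$ arises because the envelope has degree $2k$ in odd characteristic, while a line in $\cP_k(c)$ contains at most about $q/2$ polynomials with $k$ distinct roots in $\F_q$. A version of Lemma \ref{disc} and Proposition \ref{oddsmall} for larger $k$ would lower the threshold $1369$. The example over $\F_8$ suggests that the smallest odd fields may have exceptions of their own.

\appendix

\section{Proofs of Lemmas \ref{cubicodd} and \ref{cubiceven}}\label{appA}

Put $L(x)=w_0x-w_1$. A cubic $(X-x)(X^2-(s-x)X+\pi)$ is annihilated by $w$ if and only if
\begin{equation}\label{pi}
L(x)\pi=w_3+w_1x(s-x).
\end{equation}
If $L(x)\ne0$, this determines $\pi=\pi(x)$. If $L(x)=0$, it is solvable only when $w$ is $w_0$ times the evaluation at $x$.

\begin{proof}[Proof of Lemma \ref{cubicodd}]
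By the above, distinct $w$-triples are disjoint. The polynomial $Q(x)=L(x)^2((s-x)^2-4\pi(x))$ has degree at most $4$. An element $x$ lies in a $w$-triple if $\eta(Q(x))=1$ and $\pi(x)\ne x(s-2x)$. By \eqref{pi}, the second condition excludes the roots of a polynomial of degree at most $3$. This polynomial is nonzero, because $w$ is not exceptional.

We claim that $\sum_x\eta(Q(x))\ge-1-2\sqrt q$. If $w_0\ne0$, then $Q$ is a quartic with leading coefficient $w_0^2$. If it is squarefree, we apply Proposition \ref{weil}. Otherwise it is a square, or a square times a squarefree quadratic, and the sum is at least $-2$. If $w_0=0$, then
\[Q=w_1^2(-3x^2+2sx+s^2)+4w_1w_3.\]
This is nonconstant and squarefree, since $w_1(s^2w_1+3w_3)\ne0$. So the claim holds in all cases. Therefore at least $\frac12(q-4-1-2\sqrt q)-3$ elements lie in $w$-triples, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cubiceven}]
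Put
\[R(x)=\frac{\pi(x)}{x^2}=\frac{w_3+w_1x^2}{x^2(w_0x+w_1)}.\]
An element $x$ with $xL(x)\ne0$ lies in a $w$-triple if and only if $\Tr R(x)=0$ and $R(x)\ne0$. The second condition excludes at most one $x$. We have $\Tr R=\Tr\tilde R$, where:
\begin{description}
\item[(a)] $\tilde R=1+\sqrt{w_3/w_1}\,x^{-1}$ if $w_0=0$;
\item[(b)] $\tilde R=(w_3/w_0)x^{-3}$ if $w_1=0$;
\item[(c)] $\tilde R=\frac{\mu^2+1}{\xi+1}+\frac{\mu^2+\mu}{\xi}$ if $w_0w_1\ne0$, with $b=w_1/w_0$, $x=b\xi$ and $\mu^2=w_3/(w_0b^3)$.
\end{description}
Let $H=\{x:\Tr(\lambda x)=0\}$ with $\lambda\ne0$. If $\mu=1$ in (c), then $w$ is a multiple of the evaluation at $b$, and we take $\{b,x,x+b\}$ with $x\notin H\cup\{b\}$. We exclude this case from now on.

Let $n_0$ be the number of non-poles $x$ of $\tilde R$ with $\Tr\tilde R(x)=0$, and let $n_1$ be the number of those outside $H$. Let $S_0$ and $S_1$ be the sums of $\chi(\tilde R(x))$ and $\chi(\tilde R(x)+\lambda x)$ over the non-poles. Then
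\[2n_0\ge q-2+S_0,\qquad4n_1\ge q-2+S_0-S_1.\]
In case (a), and in case (c) with $\mu=0$, Proposition \ref{weil} gives $4n_1\ge q-3-2\sqrt q>4$. This proves both assertions in these cases, which include $w_3=0$. In the other cases, $|S_0|\le2\sqrt q+1$ and $|S_1|\le4\sqrt q$. So $n_0\ge3$, which proves (i), and $n_1\ge2$ for $q\ge64$.

It remains to prove (ii) for $q=32$. In case (b), cubing is a bijection, so $S_0=-1$ and $4n_1\ge29-4\sqrt{32}>4$. In case (c), let $\F_{32}=\F_2(\alpha)$ with $\alpha^5=\alpha^2+1$. Up to conjugation there are six values of $\mu\notin\F_2$. For each of them, the table lists exponents $i$ such that the elements $\xi=\alpha^i$ form a basis over $\F_2$, differ from $\mu$, and satisfy $\Tr\tilde R=0$.
\[
\begin{array}{c|c||c|c}
\mu&i&\mu&i\\\hline
\alpha&2,3,6,9,18&\alpha^7&2,5,8,12,13\\
\alpha^3&1,5,6,22,27&\alpha^{11}&2,6,7,8,10\\
\alpha^5&1,6,7,8,9&\alpha^{15}&1,2,4,9,11
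\end{array}
\]
The entries can be checked using $\Tr(\sum_{j=0}^4a_j\alpha^j)=a_0+a_3$. The corresponding elements $x=b\xi$ lie in $w$-triples and span $\F_{32}$, so they are not all in $H$.
\end{proof}

\section{Proof of Proposition \ref{evenlarge} for $q=16$}\label{appB}

Let $\F_{16}=\F_2(\alpha)$ with $\alpha^4=\alpha+1$. Then $H=\F_4\cup\{\alpha,\alpha^2,\alpha^4,\alpha^8\}$, and $\F_4$ is the only nonzero $\F_4$-subspace of $H$. We choose the set $B$ of nonzero sum so that it contains $0$ and $\alpha$.

Suppose $f[U]\ne0$, and define $y$ by $y^2=(X^2f)[U]/f[U]$. By \eqref{tang} we have $y\in B$, and $w^y=(w_0,w_1,0)$ with $w_1\ne0$. If $w_0\ne0$, Lemma \ref{cubiceven} (ii) contradicts \eqref{inH}. If $w_0=0$, every set $x\F_4^*$ with $x\ne0$ is a $w^y$-triple, which again contradicts \eqref{inH}. So $f[U]=0$, and by \eqref{tang} we may scale $f$ so that $(X^2f)[U]=1$. Then $f=I_U+P_UE$, where $E=g_U$ and $\deg I_U\le k$. Moreover, $D_{I_U}(S)=1$ for all $S$, and $w^y=(E(y),0,1)$. We must show that $E$ vanishes on $B$.

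Suppose $E(y)\ne0$ for some $y\in B$. The $w^y$-triples are the $3$-sets of sum $0$ and product $1/E(y)$. By Lemma \ref{cubiceven} (i) there is one, and its multiples by $\F_4^*$ are also $w^y$-triples. By \eqref{inH}, its $\F_4$-span lies in $H$. So the triple is $\F_4^*$ and $E(y)=1$. By Lemma \ref{syn}, at most one point of $y+\F_4^*$ lies in $U$.

Let $y,y'\in B$ be distinct and put $d=y+y'$. Take distinct $x_1,\dots,x_4\notin H$ of sum $d$, and put
\[Q=\prod_{i=1}^4(X+x_i),\qquad S=(U\cup\{y,y'\})\setminus\{y+x_1,y+x_2,y+x_3\}.\]
Here $e_1(S)+c=y+x_4$, and the definition of the divided difference gives
\begin{equation}\label{D16}
0\ne D_f(S)=1+\frac{E(y)Q(0)+E(y')Q(d)}{d}.
\end{equation}

If $d\notin\F_4$, then $d$ is a conjugate of $\alpha$. We take $d^9,d^{11},d^{12},d^{14}$ for the $x_i$, which gives $Q(0)=d$. So \eqref{D16} rules out $E(y)=1$, $E(y')=0$. Since $B$ meets both cosets of $\F_4$ in $H$, it follows that $E$ is constant on $B$.

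Suppose this constant is $1$. Then $B$ contains at least three points of $\F_4$, and two of them satisfy $d=1$. We take $\alpha^6,\alpha^9,\alpha^{11},\alpha^{14}$ for the $x_i$, which gives $Q(0)+Q(1)=\alpha^{10}+\alpha^5=1$. This contradicts \eqref{D16}. Hence $E$ vanishes on $B$, and $\deg f\le k$.\qed

\end{document}
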